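\documentclass[leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathtt{g}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Exact boundary controllability of the Green-Naghdi equations over a variable bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the control, through open boundaries, of the Green-Naghdi equations, the standard fully nonlinear dispersive model for waves in shallow water. In one horizontal dimension, and over any smooth bottom, we prove that two arbitrary smooth states of positive depth can be joined exactly, in any prescribed time. In two dimensions the same holds for arbitrary velocities, provided that the bottom and the two depths are close to functions of a single coordinate. The proof uses an exponential acceleration of the flow, which forces the velocity to coincide at leading order with a dispersive boundary layer. With this layer we flood the domain with deep water, which is then brought exactly to rest. We also show, in one dimension, that even local exact controllability is lost if one end is a wall or if the velocity has to remain small.
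\end{abstract}

\section{Introduction}

\subsection{Motivation and objectives}

Which wave fields can be created or absorbed in a channel or a basin by acting only on its boundary? This question arises in the operation of canals and in the design of physical and numerical wave tanks. For waves of large amplitude over a variable bottom, the reference model is the Green-Naghdi (or Serre) system \cite{LannesBook}. In horizontal dimension $d\in\{1,2\}$ it reads
\begin{equation}\label{GN}
\begin{cases}
\partial_t h+\dv(hu)=0,\\
hDu+\g h\nabla(h+b)+\nabla\big(h^2(\frac13D^2h+\frac12D^2b)\big)+h(\frac12D^2h+D^2b)\nabla b=0,
\end{cases}
\end{equation}
for $t\in(0,T)$ and $x$ in a smooth bounded domain $\Omega\subset\R^d$. Here $h>0$ is the water depth, $u$ the vertically averaged horizontal velocity, $b(x)$ the elevation of the bottom, $\g$ the gravity, and $D=\partial_t+u\cdot\nabla$. The boundary is open. The controls are the normal velocity on $\partial\Omega$ and, where water enters the domain, the values of $h$, of $\dv u$ and of the tangential velocity.

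We address the problem of \emph{global exact controllability}: given two states and a time $T>0$, are there controls that drive the first state to the second one in time $T$? The linear theory is discouraging. Around a state of rest of depth $h_0$, the dispersion relation is $\omega^2=\g h_0|\xi|^2/(1+h_0^2|\xi|^2/3)$. The frequencies have a finite accumulation point, and short waves hardly propagate. We show that the nonlinear system is nevertheless controllable, in every positive time.

\subsection{State of the art and contribution}

Without its dispersive terms, \eqref{GN} is the Saint-Venant system. In one dimension, this system is locally exactly controllable from the boundary \cite{LiRao}, and one can steer it between steady states \cite{GugatLeugering}; see also \cite{CoronTank} for a moving tank. Because the speed of propagation is finite, these results require a large enough time.

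Strong dispersion removes this restriction. This is the case for the KdV equation \cite{Rosier}, and for water waves with surface tension, which can be controlled near rest by a localized pressure \cite{ABHK,Zhu}, including over generic bottoms \cite{HausPasquali}. Models with a bounded dispersion relation behave very differently. Micu \cite{Micu} proved that the linearized BBM equation is approximately, but not spectrally, controllable from the boundary; see \cite{MORZ} for Boussinesq systems. Exact controllability has been obtained for such models with interior forces: a moving one for the BBM equation \cite{RosierZhang}, and a fixed one, with a global result, for the Camassa-Holm equation \cite{GlassCH}.

For the Green-Naghdi equations, the Cauchy problem is well understood locally in time \cite{DucheneIsrawi}. Boundary conditions have been analyzed for the time-discrete system \cite{NPT} and for the linearized one \cite{WDRZ,WRDK}. We are not aware of any controllability result for \eqref{GN}, even a local one over a flat bottom.

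Our main result, Theorem \ref{thm}, settles the problem when $d=1$, for all smooth data and bottoms and for all $T>0$. When $d=2$ it allows arbitrary velocities, but it requires the depths and the bottom to be nearly one dimensional; the general two dimensional case remains open.

The closest earlier works are those of Coron \cite{CoronEuler} and Glass \cite{GlassEuler} on the incompressible Euler equations. We take from them the return method, in which a fast current carries the initial fluid out of the domain, and its implementation by a fixed point argument on an enlarged domain. Their results are global because a rescaling of time makes the data small. This remains true with a buoyancy force \cite{FSS}, but not for \eqref{GN}, since the rescaling leaves the depth unchanged. One must therefore build a current that evacuates a layer of arbitrary shape without creating dry points or singularities. A uniform current is not available: an impulse given at the boundary only produces a \emph{dispersive boundary layer}, that is, a velocity in the kernel of the dispersive operator. These layers were used to solve boundary value problems for Boussinesq systems in \cite{BLM,LannesWeynans}, and over topography by Lannes and Rigal \cite{LannesRigal}. As in these papers, we invert the dispersive operator with non homogeneous boundary data.

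Two observations overcome this difficulty. First, if the flow is accelerated exponentially, then in rescaled time everything but the boundary layer is strongly damped. The solutions of \eqref{GN} can thus follow those of a first order system, in which the fluid is moved by its boundary layer alone. This is akin to the kinematic reductions of mechanical systems \cite{BulloLynch}, but it needs no decoupling condition. Second, in one dimension this first order system does not dry, whatever the bottom, and deep water entering the domain acts on it as a piston.

\subsection{Organization of the paper}

Section \ref{sec:tools} contains the tools. We check in \S\ref{sec:controls} that the controls determine the solution, rewrite the equations in accelerated time in \S\ref{sec:reform}, recover the velocity in \S\ref{sec:ell}, and set up a fixed point scheme in \S\ref{sec:scheme}.

In Section \ref{sec:flood} we flood the domain. The reference motion is built in \S\ref{sec:ref}, and followed by a solution of \eqref{GN} in \S\ref{sec:track}.

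In Section \ref{sec:main} we bring a deep layer to rest (\S\ref{sec:deep}) and deduce the main theorem (\S\ref{sec:thm}). The obstructions due to walls and to small velocities are proved in \S\ref{sec:wall}.

\section{The Green-Naghdi equations with open boundaries}\label{sec:tools}

We show here how to construct solutions of \eqref{GN} in $\Omega$ by solving transport equations on $\R^d$ and an elliptic problem on a ball containing $\Omega$. The controls are then read off as traces.

\subsection{Notations and preliminary results}

For $n\ge4$, a \emph{solution of class $n$} is a couple $(h,u)$, Lipschitz on $[0,T]$ with values in $C^n(\overline\Omega)$, such that $h>0$ on $[0,T]\times\overline\Omega$ and \eqref{GN} holds almost everywhere. Two such solutions can be concatenated if the final state of one is the initial state of the other. Moreover, $(h,-u)(T-t,\cdot)$ is a solution whenever $(h,u)$ is. We set
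\begin{equation}\label{defv}
\begin{gathered}
G=\mathrm{Id}+\tfrac14\nabla b\otimes\nabla b,\qquad
\sigma[h,u]=\tfrac32\nabla b\cdot u-h\dv u,\\
v[h,u]=Gu+\frac1{3h}\nabla(h^2\sigma)+\frac\sigma2\nabla b.
\end{gathered}
\end{equation}
The first equation of \eqref{GN} is then $Dh=\sigma-\frac32\nabla b\cdot u$, and the second one becomes
\begin{equation}\label{mom}
Du+\frac1{3h}\nabla(h^2D\sigma)+\big(\tfrac12D\sigma+\tfrac14D^2b\big)\nabla b=-\g\nabla(h+b).
\end{equation}

We fix a ball $B=B(0,r)\supset\overline\Omega$, and $\eta\in C_c^\infty(B)$ equal to $1$ near $\overline\Omega$. We write $\|\cdot\|_j$ for the norm of the H\"older space $C^{j,1/2}(\R^d)$ of bounded functions, and $\|\cdot\|_{j,\Omega}$, $\|\cdot\|_{j,B}$ for the norms on $\overline\Omega$, $\overline B$. For vector fields, we let
$$
\tn{v}_j=\|v\|_{j-1}+\|\curl v\|_{j-1},
$$
with $\curl=0$ if $d=1$. We denote by $E$ a linear extension operator, bounded from $C^{j,1/2}(\overline\Omega)$ to $C^{j,1/2}(\R^d)$ for all $j$, whose values are compactly supported in $B$. Functions of one variable are regarded as functions of $x_1$. Until \S\ref{sec:thm}, $b$ is a smooth function on $\R^d$, bounded with all its derivatives.

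For a vector field $U(\tau,x)$, we write
$$
D_U=\partial_\tau+U\cdot\nabla,\qquad \mathcal L_Um=D_Um+\sum_jm_j\nabla U_j .
$$
Let $U$ be continuous on $[0,1]\times\R^d$, with $\|U(\tau)\|_k\le M$ and $k\geq2$. Let $X(\tau,\cdot)$ be its flow, with inverse $Y(\tau,\cdot)$. We shall use the classical facts that $\|X-\mathrm{Id}\|_k+\|Y-\mathrm{Id}\|_k\le C(M)$ and
\begin{equation}\label{comp}
\|f\circ X\|_j+\|f\circ Y\|_j\le C(M)\|f\|_j\qquad(0\le j\le k).
\end{equation}
For $A\ge0$, the solution of $(\mathcal L_U+A)m=0$ with $m(0)=m^0$ is $m=e^{-A\tau}\sum_j(m^0_j\circ Y)\nabla Y_j$. It satisfies $\curl m=e^{-A\tau}\det(\nabla Y)(\curl m^0)\circ Y$, and hence
\begin{equation}\label{estm}
\tn{m(\tau)}_k\le C(M)\tn{m^0}_k.
\end{equation}

\subsection{The boundary controls}\label{sec:controls}

Let $\nu$ be the outward normal to $\partial\Omega$. Our controls are the boundary data identified in \cite{WDRZ,WRDK} for the linearized equations. They also determine the solutions of the nonlinear system.

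\begin{proposition}\label{prop:uniq}
Let $(h_1,u_1)$ and $(h_2,u_2)$ be solutions of class $4$ with the same initial state. Assume that $u_1\cdot\nu=u_2\cdot\nu$ on $[0,T]\times\partial\Omega$, and that $(h_1,u_1,\dv u_1)=(h_2,u_2,\dv u_2)$ at the boundary points where $u_1\cdot\nu<0$. Then the two solutions coincide.
\end{proposition}

\begin{proof}
With $p=\frac13h^2D\sigma+\frac12\g h^2$, equation \eqref{mom} reads
\begin{equation}\label{momp}
hGDu+\nabla p+\frac{3p}{2h}\nabla b+\frac h4\big(\g+\nabla^2b(u,u)\big)\nabla b=0.
\end{equation}
We denote differences by a tilde, take $D=\partial_t+u_1\cdot\nabla$, and set
$$
s=\sigma[h_1,\tilde u],\qquad e=G\tilde u\cdot\tilde u+\tfrac13s^2+\tilde h^2.
$$
Then $\dv\tilde u=O(\sqrt e)$, so that $D\tilde h=O(\sqrt e)$. Since $\tilde\sigma=s-\tilde h\dv u_2$, we get $\tilde p=\frac13h_1^2Ds+O(\sqrt e)$. Moreover \eqref{momp} gives
$$
h_1GD\tilde u+\nabla\tilde p+\frac{3\tilde p}{2h_1}\nabla b=O(\sqrt e).
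$$
We multiply by $\tilde u$ and integrate. As $\tilde u\cdot\nu=0$, the terms in $\tilde p$ contribute $\int_\Omega\tilde ps/h_1=\int_\Omega(\frac13h_1sDs+O(e))$. Therefore
$$
\frac{\rm d}{{\rm d}t}\int_\Omega h_1e+\int_{\partial\Omega}h_1e\,u_1\cdot\nu=\int_\Omega h_1De\le C\int_\Omega h_1e.
$$
The boundary term is nonnegative, since $e=0$ where $u_1\cdot\nu<0$. Gronwall's lemma gives $e=0$.
\end{proof}

To prove controllability, it is thus enough to exhibit a solution with the required initial and final states.

\subsection{A reformulation in accelerated time}\label{sec:reform}

For $A=0$ and $\kappa_0=1$, the next statement is a known formulation of the Green-Naghdi equations; see \cite{DucheneIsrawi} and the references therein. The point here is that accelerating time produces a friction term which acts on $v$, and not on $u$.

\begin{proposition}\label{prop:reform}
Let $\kappa_0>0$, $A\ge0$, $\kappa(\tau)=\kappa_0e^{-A\tau}$ and $t(\tau)=\int_0^\tau\kappa$. A couple $(h,u)$ solves \eqref{GN} on $[0,t(1)]$ if and only if $(h,\kappa u)$, seen as a function of $\tau\in[0,1]$ and still denoted $(h,u)$, solves
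\begin{equation}\label{GNA}
\begin{cases}
D_uh=\sigma-\frac32\nabla b\cdot u,\\
(\mathcal L_u+A)v=\nabla\big(\frac12|u|^2+\frac12(\sigma-\frac12\nabla b\cdot u)^2-\g\kappa^2(h+b)\big),
\end{cases}
\end{equation}
where $\sigma=\sigma[h,u]$ and $v=v[h,u]$.
\end{proposition}

\begin{proof}
Assume first that $\kappa\equiv1$. With $\beta=\nabla b\cdot u=Db$, we have
$$
v=u+(\tfrac14\beta+\tfrac12\sigma)\nabla b+\tfrac23\sigma\nabla h+\tfrac13h\nabla\sigma.
$$
We apply the rules $\mathcal L_uu=Du+\frac12\nabla|u|^2$ and $\mathcal L_u(f_1\nabla f_2)=Df_1\nabla f_2+f_1\nabla Df_2$. They show that $\mathcal L_uv$ is the sum of the left-hand side of \eqref{mom}, of $\frac12\nabla|u|^2$, and of
$$
(\tfrac14\beta+\tfrac12\sigma)\nabla\beta+\tfrac23\sigma\nabla Dh+\tfrac13Dh\nabla\sigma.
$$
When $Dh=\sigma-\frac32\beta$, this last expression equals $\frac12\nabla(\sigma-\frac12\beta)^2$, which proves the claim. For a general $\kappa$, we use that $\sigma$ and $v$ are linear in $u$, and that $\partial_\tau h=\kappa\partial_th$ and $(\partial_\tau+A)(\kappa v)=\kappa^2\partial_tv$.
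\end{proof}

\subsection{Recovering the velocity}\label{sec:ell}

We need to recover $u$ from $h$ and $v$, uniformly for large depths. We therefore write $h=\rho/\varepsilon$, and introduce the operator $S$ and its formal adjoint,
$$
Sq=\nabla q+\frac{3\varepsilon}{2\rho}q\nabla b,\qquad S^*u=-\dv u+\frac{3\varepsilon}{2\rho}\nabla b\cdot u.
$$
Given $\mathsf d=(\varepsilon,\rho,b,v,f)$, we look for $(q,u)$ such that
\begin{equation}\label{ell}
Gu+\frac1\rho Sq=v\quad\text{and}\quad S^*u=\frac{3\varepsilon^2}{\rho^3}q\quad\text{in }B,\qquad q=f\quad\text{on }\partial B.
\end{equation}
For $\varepsilon>0$, the two equations in $B$ mean exactly that
\begin{equation}\label{meaning}
\sigma[h,u]=3\varepsilon q/\rho^2\quad\text{and}\quad v[h,u]=v.
\end{equation}
The solutions with $v=0$ are the dispersive boundary layers. The underlying factorization of the dispersive operator is the one of \cite{LannesBook,LannesRigal}. We set
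$$
N_j(\mathsf d)=|\varepsilon|+\|\rho\|_{j,B}+\|b\|_{j+1,B}+\tn v_{j,B}+\|f\|_{j,B}.
$$

\begin{proposition}\label{prop:ell}
Let $j\ge2$ and $M\ge1$. If $0\le\varepsilon\le1$, $\rho\ge1/M$ and $N_j(\mathsf d)\le M$, then \eqref{ell} has a unique solution $(q,u)\in C^{j,1/2}(\overline B)\times C^{j-1,1/2}(\overline B)$, and $\|q\|_{j,B}+\|\eta u\|_j\le C(M)$. For two such sets of data,
\begin{equation}\label{lip}
\|q-q'\|_{j,B}+\|\eta(u-u')\|_j\le C(M)N_j(\mathsf d-\mathsf d').
\end{equation}
\end{proposition}

\begin{proof}
Eliminating $u$, we obtain
$$
Lq:=S^*\big(\rho^{-1}G^{-1}Sq\big)+3\varepsilon^2\rho^{-3}q=S^*(G^{-1}v).
$$
For $q\in H^1_0(B)$ we have $\langle Lq,q\rangle\ge c\int_B(|Sq|^2+\varepsilon^2q^2)\ge c'\int_B|\nabla q|^2$, uniformly in $\varepsilon\in[0,1]$. By the Fredholm alternative and the Schauder estimates \cite[Chapter 6]{GT}, the Dirichlet problem for $L$ is uniquely solvable, and
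$$
\|q\|_{j,B}\le C(M)\big(\|Lq\|_{j-2,B}+\|f\|_{j,B}\big).
$$
We apply this to $q$, and then to $q-q'$, using $L(q-q')=(Lq-L'q')-(L-L')q'$. This gives the bounds on $q$ and $q-q'$. The first equation of \eqref{ell} gives the same bounds for $u$ and $u-u'$ in $\|\cdot\|_{j-1,B}$.

To gain one derivative on $\eta u$, we note that
\begin{equation}\label{divcurl}
\begin{aligned}
\dv u&=\frac{3\varepsilon}{2\rho}\nabla b\cdot u-\frac{3\varepsilon^2}{\rho^3}q,\\
\curl(Gu)&=\curl v-\nabla\frac1\rho\wedge\nabla q-\nabla\frac{3\varepsilon q}{2\rho^2}\wedge\nabla b.
\end{aligned}
\end{equation}
The right-hand sides are bounded and Lipschitz functions of $\mathsf d$ in $\|\cdot\|_{j-1,B}$. It is therefore enough to apply to $w=\eta u$ and to $w=\eta(u-u')$ the regularity estimate
$$
\|w\|_j\le C(M)\big(\|w\|_{j-1}+\|\dv w\|_{j-1}+\|\curl(Gw)\|_{j-1}\big),
$$
valid for fields supported in $\operatorname{supp}\eta$. For the difference, one writes $Gw=G\eta u-G'\eta u'-(G-G')\eta u'$.

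This estimate is obvious if $d=1$. If $d=2$, we write $w=\nabla\theta_1+\nabla^\perp\theta_2$ in $B$, with $\Delta\theta_1=\dv w$, $\theta_1=0$ on $\partial B$, and $\theta_2(0)=0$. The Schauder estimate bounds $\|\theta_1\|_{j+1,B}$. Interior regularity for the uniformly elliptic equation $\curl(G\nabla^\perp\theta_2)=\curl(Gw)-\curl(G\nabla\theta_1)$ then bounds $\theta_2$ in $C^{j+1,1/2}$ near $\operatorname{supp}\eta$.
\end{proof}

\subsection{A fixed point scheme}\label{sec:scheme}

The same scheme will be used twice. It depends on the following ingredients:
\begin{itemize}
\item an integer $k\ge5$, and numbers $\varepsilon\in(0,1]$, $\kappa_0>0$ and $A\ge0$;
\item a reference $(\bar u,\bar\sigma)$, smooth on $[0,1]\times\R^d$ and bounded with all its derivatives, and a smooth function $\bar q$ on $[0,1]\times\overline B$ with $\bar q(0,\cdot)=0$;
\item a continuous weight $\lambda:[0,1]\to(0,1]$, and a smooth function $\chi:\R^d\to[0,1]$ with bounded derivatives, equal to $1$ on $\overline B$;
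\item a state $(h_0,u_0)\in C^{k,1/2}(\R^d)\times C^{k+1,1/2}(\R^d)$, with $\inf h_0>0$ and $u_0$ compactly supported in $B$.
\end{itemize}
The field $v_0=v[h_0,u_0]$ is supported in $B$, and $\tn{v_0}_k<\infty$ by \eqref{meaning} and \eqref{divcurl}.

Let $\mathcal K$ be the set of continuous maps $(z,y):[0,1]\times\R^d\to\R^d\times\R$, supported in $[0,1]\times\operatorname{supp}\eta$, such that
$$
\|z(\tau)\|_k+\|y(\tau)\|_k\le\lambda(\tau)\qquad(0\le\tau\le1).
$$
For $(z,y)\in\mathcal K$, we set $U=\bar u+z$ and $\Sigma=\bar\sigma+y$, we denote by $X$ the flow of $U$, and we let
\begin{align*}
\mathcal I_A[F](\tau,x)={}&\int_0^\tau e^{A(s-\tau)}F(s,X(s,x))\,{\rm d}s\\
&-(1-\chi(x))\int_0^1e^{A(s-\tau)}F(s,X(s,x))\,{\rm d}s.
\end{align*}
We then define $\rho$, $\varphi$ and $m$ on $[0,1]\times\R^d$ by
\begin{equation}\label{scheme}
\begin{aligned}
\rho(\tau,X(\tau,x))={}&\chi(x)\varepsilon h_0(x)+(1-\chi(x))\big(1-\varepsilon b(X(1,x))\big)\\
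&+\varepsilon\,\mathcal I_0\big[\Sigma-\tfrac32\nabla b\cdot U\big](\tau,x),\\
\varphi(\tau,X(\tau,x))={}&\mathcal I_A[W](\tau,x),\\
(\mathcal L_U+A)m={}&0,\qquad m(0)=\kappa_0v_0,
\end{aligned}
\end{equation}
where $W=\frac12|U|^2+\frac12(\Sigma-\frac12\nabla b\cdot U)^2-\g\kappa^2(\rho/\varepsilon+b)$. With $v=m+\nabla\varphi$, these definitions ensure that
\begin{equation}\label{transp}
D_U\rho=\varepsilon\big(\Sigma-\tfrac32\nabla b\cdot U\big),\qquad(\mathcal L_U+A)v=\nabla W.
\end{equation}
Finally, for each $\tau$ we solve \eqref{ell} with the data $(\varepsilon,\rho,b,v,\varphi+\bar q)$, and we set
$$
\Theta(z,y)=(z^+,y^+)=\big(\eta(u-\bar u),\ \eta(3\varepsilon q/\rho^2-\bar\sigma)\big).
$$

\begin{proposition}\label{prop:fix}
Assume that there is $c>0$ such that, for all $(z,y)\in\mathcal K$, one has $\rho\ge c$ and $\|z^+(\tau)\|_k+\|y^+(\tau)\|_k\le\lambda(\tau)$ on $[0,1]$. Then $\Theta$ has a fixed point in $\mathcal K$. The associated couple $(\rho/\varepsilon,u)$ is a solution of class $k-1$ to \eqref{GNA} in $\Omega$. It takes its values in $C^{k,1/2}(\overline\Omega)$, and its initial state is $(h_0,\kappa_0u_0)$.
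\end{proposition}

\begin{proof}
The set $\mathcal K$ is convex, and closed for the uniform norm. By \eqref{comp} and \eqref{estm}, the quantities $\|\rho\|_k$, $\|\varphi\|_k$ and $\tn m_k$ are bounded on $\mathcal K$. The transport equations for $\rho$, $\varphi$, $m$ and $\curl m$ then show that the data of \eqref{ell} are uniformly Lipschitz in $\tau$ for the norm $N_{k-1}$. By Proposition \ref{prop:ell} with $j=k-1$, the elements of $\Theta(\mathcal K)$ are uniformly Lipschitz in $\tau$ with values in $C^{k-1,1/2}$. Hence $\Theta(\mathcal K)$ is a relatively compact subset of $\mathcal K$.

If a sequence converges uniformly in $\mathcal K$, it converges in $C([0,1];C^k)$ by interpolation. The flows and their differentials converge uniformly, and so do $\rho$, $\varphi$ and $m$. By interpolation again, the data of \eqref{ell} converge for $N_{k-1}$, uniformly in $\tau$. Thus $\Theta$ is continuous, and Schauder's theorem provides a fixed point.

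At this fixed point, $U=u$ and $\Sigma=3\varepsilon q/\rho^2$ near $\overline\Omega$. By \eqref{meaning}, the equations \eqref{transp} reduce there to \eqref{GNA}. At $\tau=0$, the data of \eqref{ell} on $\overline B$ are $(\varepsilon,\varepsilon h_0,b,\kappa_0v_0,0)$. The couple $\kappa_0(\frac\varepsilon3h_0^2\sigma[h_0,u_0],u_0)$ solves this problem, so that $u(0)=\kappa_0u_0$ by uniqueness.
\end{proof}

\section{Flooding the domain}\label{sec:flood}

The aim of this section is to replace, in a short time, the given layer by a very deep one whose depth is almost constant in relative terms. We first do so in \S\ref{sec:ref} for the first order system $v[h,u]=0$, in one dimension. We then show in \S\ref{sec:track} that a large friction coefficient $A$ keeps a solution of \eqref{GNA} close to this motion. Throughout, $\bar b\in C_c^\infty(-r,r)$ is a given profile, and $\bar G=1+\frac14\bar b'^2$.

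\subsection{A motion driven by the boundary layer}\label{sec:ref}

For $d=1$, $\varepsilon=1$, $b=\bar b$ and $v=0$, the equations \eqref{ell} are
\begin{equation}\label{ode}
\partial_xq=-\frac{3\bar b'}{2h}q-h\bar Gu,\qquad\partial_xu=\frac{3\bar b'}{2h}u-\frac{3q}{h^3}.
\end{equation}

\begin{proposition}\label{prop:ref}
Let $h^\sharp\in C^\infty(\R)$ be positive, and let $k\in\mathbb N$. There are constants $H_*$ and $C_*$ such that the following holds for all $H\ge H_*$. There exist smooth functions $\bar h,\bar u,\bar\sigma$ on $[0,1]\times\R$, bounded with all their derivatives, and a smooth function $\bar q$ on $[0,1]\times[-r,r]$, such that:\\
{\bf i.} One has $\inf\bar h>0$ and $\partial_\tau\bar h+\bar u\partial_x\bar h=\bar\sigma-\frac32\bar b'\bar u$.\\
{\bf ii.} On $[-r,r]$, the triple $(\bar h,\bar q,\bar u)$ solves \eqref{ode}, and $\bar\sigma=3\bar q/\bar h^2$.\\
{\bf iii.} On $[-r,r]$, one has $\bar h(0)=h^\sharp$, $\bar q(0)=0$, and $|\partial_x^j(\bar h(1)-H)|\le C_*$ for $0\le j\le k+1$.
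\end{proposition}

\begin{proof}
Let $J=[-r-1,r+1]$. Let $\psi:\R\to[0,1]$ be smooth, supported in the interior of $J$, and equal to $1$ on $[-r,r]$. We fix $h_*>0$ such that
$$
2h_*\le\min_Jh^\sharp\quad\text{and}\quad h_*\sup|\bar b''|<1,
$$
and we take $H\ge\max(1,\max_Jh^\sharp)$.

\medbreak\noindent
\textsc{Step 1: the evolution problem.} Given a positive $h$ on $J$, we solve \eqref{ode} with
$$
u(-r-1)=1,\qquad q(r+1)=0.
$$
In terms of $\mu(x)=\exp\int_{-r-1}^x\frac{3\bar b'}{2h}$, the system reads
$$
\partial_x(\mu q)=-\mu h\bar Gu,\qquad\partial_x(u/\mu)=-3q/(\mu h^3).
$$
Integrating leftwards from $(q,u)=(0,1)$ at $r+1$, we find $q\ge0$ and $u>0$ on $J$. The boundary value problem therefore has a unique solution, which is a positive multiple of this one. As $u/\mu$ is nonincreasing and $q=\mu^{-1}\int_x^{r+1}\mu h\bar Gu$, we get, if $h\ge h_*$,
\begin{equation}\label{uq}
0<u\le C,\qquad0\le q\le C\max_Jh,
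\end{equation}
where $C$ depends only on $h_*$, $r$ and $\bar b$. We now consider on $\R$ the problem
\begin{equation}\label{kin}
D_Uh=\psi\Big(\frac{3q}{h^2}-\frac32\bar b'u\Big),\quad U=1+\psi(u-1),\quad h(0)=\psi h^\sharp+(1-\psi)H.
\end{equation}
The map $h\mapsto(q,u)$ is smooth from the positive functions of $C^j(J)$ to $C^{j+1}(J)$. The usual iteration along characteristics, which is bounded in $C^j$ and contracting in $C^0$, gives a unique local solution.

By \eqref{ode}, for $j\ge1$ the derivatives $\partial_x^jq$ and $\partial_x^ju$ are smooth functions of $x,q,u,h,\dots,\partial_x^{j-1}h$. Hence $\partial_x^jh$ solves a linear transport equation whose coefficients and source are controlled by derivatives of lower order. The solution thus exists, and is smooth in $(\tau,x)$, as long as $h$ and $1/h$ remain bounded.

\medbreak\noindent
\textsc{Step 2: the layer does not dry.} This rests on the following lemma, which says that the boundary layer compresses the shallowest part of the fluid, even on a rising bottom.

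\begin{lemma}
If $h\ge h_*$ on $J$, then $3q/h^2\ge\frac32\bar b'u$ at every point of $J$ where $h^2\le2h_*^2$.
\end{lemma}

\begin{proof}[Proof of the lemma]
The function $R=q/u\ge0$ solves the Riccati equation
$$
-\partial_xR=h\bar G+\frac{3R}{h^3}\big(h^2\bar b'-R\big).
$$
Let $f=R-h_*^2\bar b'$. At a point where $f\le0$, we have $0\le R\le h_*^2\bar b'\le h^2\bar b'$, and so $\partial_xf\le-h_*+h_*^2|\bar b''|<0$. If $f$ were negative somewhere, it would thus remain negative up to $r+1$. Since $f(r+1)=0$, we conclude that $R\ge h_*^2\max(\bar b',0)$ on $J$. Hence $R\ge\frac12h^2\bar b'$ wherever $h^2\le2h_*^2$.
\end{proof}

As long as $h\ge h_*$, the lemma shows that $h$ cannot decrease along a characteristic while it is below $\sqrt2h_*$. By continuity, $h\ge\sqrt2h_*$ on the whole interval of existence.

\medbreak\noindent
\textsc{Step 3: the deep water acts as a piston.} Let $\tau_*=4r+2$. From now on, constants do not depend on $H$. As long as $h\le2H$, \eqref{uq} gives $q\le CH$, and therefore $|D_Uh|\le C_1$ wherever $h\ge H/2$. We take $H>2C_1\tau_*$. Then $h\le H+C_1\tau<\frac32H$ for $\tau\le\tau_*$, so that the solution exists on $[0,\tau_*]$.

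Let $x_f(\tau)$ be the characteristic issued from $-r-1$, and let $\Gamma=\{(\tau,x):0\le\tau\le\tau_*,\ x\le x_f(\tau)\}$. The characteristics that fill $\Gamma$ start with $h=H$, so $|h-H|\le C_1\tau_*$ on $\Gamma$. Setting $\varepsilon=1/H$, $\rho=\varepsilon h$ and $Q=\varepsilon q$, we have
\begin{equation}\label{scaled}
\begin{gathered}
\partial_xQ=-\frac{3\varepsilon\bar b'}{2\rho}Q-\rho\bar Gu,\qquad
\partial_xu=\varepsilon\Big(\frac{3\bar b'}{2\rho}u-\frac{3\varepsilon Q}{\rho^3}\Big),\\
D_U\rho=\varepsilon\psi\Big(\frac{3\varepsilon Q}{\rho^2}-\frac32\bar b'u\Big).
\end{gathered}
\end{equation}
On the part of $\Gamma$ where $x\in J$, the functions $u$ and $Q$ are bounded and $\frac12\le\rho\le\frac32$. Integrating the equation for $u$ from $-r-1$, we find $u=1+O(\varepsilon)$ there. For $H$ large, $U\ge\frac12$ on $\Gamma$, and hence $x_f(\tau_*)\ge r$.

\medbreak\noindent
\textsc{Step 4: the deep water is almost flat.} We claim that $\partial_x^j\rho=O(\varepsilon)$ on $\Gamma$ for all $j\ge1$. Assume that this holds for the orders $1,\dots,j-1$. By \eqref{scaled}, we have $\partial_x^iU=O(\varepsilon)$ on $\Gamma$ for $1\le i\le j$, and the derivatives of $u$ and $Q$ up to order $j$ are bounded. Differentiating the last equation of \eqref{scaled} $j$ times, we obtain
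$$
|D_U\partial_x^j\rho|\le C|\partial_x^j\rho|+C\varepsilon\quad\text{on }\Gamma.
$$
Since $\partial_x^j\rho(0,x)=0$ for $x\le-r-1$, the claim follows from Gronwall's lemma. Thus $|\partial_x^j(h(\tau_*)-H)|\le C_*$ on $[-r,r]$ for $j\le k+1$.

We finally change the time variable so that the motion starts from rest. We set $\bar h(\tau)=h(\tau_*\tau^2)$ and
$$
(\bar u,\bar\sigma,\bar q)(\tau)=2\tau_*\tau\,\big(U,\ 3\psi q/h^2,\ q\big)(\tau_*\tau^2).
$$
Because $\psi=1$ and $U=u$ on $[-r,r]$, which contains the support of $\bar b$, the three properties hold.
\end{proof}

\subsection{Following the reference motion}\label{sec:track}

We now return to the Green-Naghdi equations, with $d=1$ or $d=2$.

\begin{proposition}\label{prop:flood}
Let $k\ge5$, and let $h^\sharp\in C^\infty(\R)$ be positive. There are constants $H_*$ and $C^*$ such that, for all $H\ge H_*$, there is $\delta>0$ with the following property. If
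$$
\|b-\bar b\|_{k+1}+\|h^{\rm in}-h^\sharp\|_{k,\Omega}\le\delta\quad\text{and}\quad u^{\rm in}\in C^{k+1,1/2}(\overline\Omega),
$$
then, for arbitrarily small times $T'>0$, there is a solution of class $k-1$ to \eqref{GN} on $[0,T']$ which starts from $(h^{\rm in},u^{\rm in})$ and satisfies
$$
\|h(T')-H\|_{k,\Omega}\le C^*,\qquad u(T')\in C^{k,1/2}(\overline\Omega).
$$
\end{proposition}

\begin{proof}
We take the reference given by Proposition \ref{prop:ref}, identifying $\bar u$ with $\bar ue_1$. In the scheme of \S\ref{sec:scheme} we choose
$$
\varepsilon=1,\qquad\chi\equiv1,\qquad\kappa_0=1/A,\qquad\lambda(\tau)=e^{K(\tau-1)},
$$
with $A,K\ge1$, together with $h_0=\bar h(0)+E(h^{\rm in}-h^\sharp)$ and $u_0=Eu^{\rm in}$. We assume $\delta\le1$. Below, $C$ may depend on the reference, hence on $H$, but not on $K$, $\delta$, $A$ or $u^{\rm in}$.

Let $(z,y)\in\mathcal K$. By \eqref{transp} and the first point of Proposition \ref{prop:ref},
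$$
D_U(\rho-\bar h)=y-z\cdot\nabla\bar h-\tfrac32\nabla b\cdot z-\tfrac32\nabla(b-\bar b)\cdot\bar u.
$$
Integrating along the flow and using \eqref{comp}, we get
\begin{equation}\label{estrho}
\|(\rho-\bar h)(\tau)\|_k\le C\Big(\delta+\int_0^\tau\lambda\Big)\le C\Big(\delta+\frac{\lambda(\tau)}K\Big).
\end{equation}
For $K$ large and $\delta$ small, this is at most $\frac12\min(1,\inf\bar h)$. Then $\rho\ge\frac12\inf\bar h$ and, since $\kappa\le1$, $\|W\|_k\le C$. It follows from \eqref{scheme} and \eqref{estm} that
$$
\|\varphi(\tau)\|_k\le C\int_0^\tau e^{A(s-\tau)}\,{\rm d}s\le\frac CA,\qquad\tn{v(\tau)}_k\le C\,\frac{1+\tn{v_0}_k}A.
$$
We assume $A\ge1+\tn{v_0}_k$. The couple $(\bar q,\bar u)$ solves \eqref{ell} with the data $(1,\bar h,\bar b,0,\bar q)$, so \eqref{lip} and \eqref{estrho} give
$$
\|z^+(\tau)\|_k+\|y^+(\tau)\|_k\le C\Big(\frac{\lambda(\tau)}K+\delta+\frac{1+\tn{v_0}_k}A\Big).
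$$
We first fix $K\ge3C$, and then $\delta\le e^{-K}/(3C)$, both also satisfying the earlier requirement. For all large $A$, the right-hand side is at most $\lambda(\tau)$.

Propositions \ref{prop:fix} and \ref{prop:reform} now provide a solution of \eqref{GN} starting from $(h^{\rm in},u^{\rm in})$, on a time interval of length $T'=t(1)\le A^{-2}$. Its final depth satisfies $\|h(T')-\bar h(1)\|_{k,\Omega}\le1$. The third point of Proposition \ref{prop:ref} gives the result, with $C^*$ independent of $H$.
\end{proof}

\section{Exact controllability}\label{sec:main}

After the flooding, the depth is only known approximately and the velocity is very large. We show in \S\ref{sec:deep} that such a state can be driven exactly to rest, and we assemble the pieces in \S\ref{sec:thm}. We explain in \S\ref{sec:wall} why the fluid has to leave the domain.

\subsection{Bringing a deep layer to rest}\label{sec:deep}

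When $\varepsilon=0$, the second equation of \eqref{ell} is the incompressibility condition, and a uniform current can be set up from the boundary. We treat deep layers as a perturbation of this limit.

\begin{proposition}\label{prop:deep}
Let $k\ge5$ and $\bar b\in C_c^\infty(-r,r)$. There is $\delta_*>0$ with the following property. If $H>0$,
$$
\frac1H+\|b-\bar b\|_{k+1}+\Big\|\frac{h^{\rm in}}H-1\Big\|_{k,\Omega}\le\delta_*\quad\text{and}\quad u^{\rm in}\in C^{k+1,1/2}(\overline\Omega),
$$
then, for all small enough $T''>0$, there is a solution of class $k-1$ to \eqref{GN} on $[0,T'']$ that joins $(h^{\rm in},u^{\rm in})$ to the lake at rest $(H-b,0)$.
\end{proposition}

\begin{proof}
Let $a\in C_c^\infty(0,1)$ satisfy $\int_0^1a=2r+3$, and let $\theta(x)=\int_0^{x_1}\bar G$. In the scheme of \S\ref{sec:scheme} we choose
$$
\varepsilon=1/H,\quad A=0,\quad\kappa_0=T'',\quad\lambda\equiv1,\quad(\bar u,\bar\sigma,\bar q)=\big(a(\tau)e_1,\,0,\,-a(\tau)\theta\big).
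$$
We take $\chi$ supported in $B(0,r+1)$, $h_0=H+E(h^{\rm in}-H)$ and $u_0=Eu^{\rm in}$. We assume that $\delta_*\le1$, and that $T''$ is so small that
$$
\g\kappa_0^2\le\varepsilon\quad\text{and}\quad\kappa_0\tn{v_0}_k\le\delta_*.
$$
Below, $C$ depends only on $k$, $\bar b$ and the fixed objects $\Omega,B,\eta,E,a,\chi$.

For $(z,y)\in\mathcal K$, we deduce from \eqref{scheme}, \eqref{comp} and \eqref{estm} that
$$
\|\rho-1\|_k\le C\delta_*,\qquad\|\varphi\|_k\le C,\qquad\tn m_k\le C\delta_*.
$$
In particular, $\rho\ge\frac12$ if $\delta_*$ is small. The potential $\varphi$ is not small, but in the limit it has no effect on the velocity. Indeed, the solution of \eqref{ell} with the data $(0,1,\bar b,\nabla\varphi,\varphi+\bar q)$ is
$$
(q,u)=(\varphi-a\theta,\ ae_1).
$$
These data differ from the actual ones by at most $C\delta_*$ for the norm $N_k$. Proposition \ref{prop:ell} therefore gives $\|z^+\|_k\le C\delta_*$ and $\|y^+\|_k=\|3\varepsilon\eta q/\rho^2\|_k\le C\delta_*$. For $\delta_*$ small, Proposition \ref{prop:fix} applies. Together with Proposition \ref{prop:reform}, it yields a solution of \eqref{GN} on $[0,T'']$ starting from $(h^{\rm in},u^{\rm in})$.

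It remains to find the final state. If $X(1,x)\in\overline B$ then, as $|z|\le1$,
$$
x_1\le r-(2r+3)+1=-r-2.
$$
Hence $\chi(x)=0$ and $v_0(x)=0$. By \eqref{scheme}, at $\tau=1$ we have $\rho=1-\varepsilon b$, $\varphi=0$ and $m=0$ on $\overline B$. Since $\bar q(1)=0$ as well, the problem \eqref{ell} is homogeneous at that time, and $u(1)=0$.
\end{proof}

\subsection{Controllability in arbitrary time}\label{sec:thm}

Our main theorem follows by combining the last two propositions with the reversibility of the equations.

\begin{theorem}\label{thm}
Let $n\ge4$, and let $\Omega\subset\R^d$ be a smooth bounded domain. Consider a bottom $b$ and two states $(h^{\rm in},u^{\rm in})$ and $(h^{\rm fin},u^{\rm fin})$, all in $C^\infty(\overline\Omega)$, with $h^{\rm in},h^{\rm fin}>0$ on $\overline\Omega$.\\
{\bf i.} If $d=1$, then for every $T>0$ there is a solution of class $n$ to \eqref{GN} on $[0,T]$ such that
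\begin{equation}\label{ends}
(h,u)(0)=(h^{\rm in},u^{\rm in}),\qquad(h,u)(T)=(h^{\rm fin},u^{\rm fin}).
\end{equation}
{\bf ii.} If $d=2$, let $\bar b$, $h_0^\sharp$ and $h_1^\sharp$ be smooth functions of $x_1\in\R$, with $h_0^\sharp,h_1^\sharp>0$. There is $\delta>0$, depending only on these profiles, on $n$ and on $\Omega$, such that the same conclusion holds for every $T>0$ whenever
\begin{equation}\label{close}
|b-\bar b|_{C^{n+4}(\overline\Omega)}+|h^{\rm in}-h_0^\sharp|_{C^{n+4}(\overline\Omega)}+|h^{\rm fin}-h_1^\sharp|_{C^{n+4}(\overline\Omega)}\le\delta.
\end{equation}
In both cases, $(h,u)$ is the only solution of class $n$ with this initial state and with the same boundary controls.
\end{theorem}

\begin{remark}
In the second point, the velocities may be large and rotational, and the three profiles may have any size. With $h_0^\sharp=h_1^\sharp$ and $h_0^\sharp+\bar b$ constant on $\Omega$, one obtains in particular the exact controllability between states close to a lake at rest over a beach with straight depth contours.
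\end{remark}

\begin{proof}
If $d=1$, we take for $\bar b$, $h_0^\sharp$, $h_1^\sharp$ smooth extensions of $b$, $h^{\rm in}$, $h^{\rm fin}$, the last two being positive. Then \eqref{close} holds for every $\delta$, and both cases can be treated at once. Modifying $\bar b$ outside the projection of $\overline\Omega$, we may assume that $\bar b\in C_c^\infty(-r,r)$. We extend $b$ to $\R^d$ as $\bar b+E(b-\bar b)$.

Let $\delta_*$ be given by Proposition \ref{prop:deep} with $k=n+1$. Let $H_*$ and $C^*$ be given by Proposition \ref{prop:flood} with $k=n+2$, and large enough to serve for both $h_0^\sharp$ and $h_1^\sharp$. Since $C^*$ does not depend on $H$, we can fix $H\ge H_*$ such that
$$
\|h-H\|_{n+2,\Omega}\le C^*\quad\Longrightarrow\quad\frac1H+\Big\|\frac hH-1\Big\|_{n+1,\Omega}\le\frac{\delta_*}2.
$$
We then choose $\delta$ so that \eqref{close} implies $\|b-\bar b\|_{n+2}\le\delta_*/2$, as well as the smallness assumption of Proposition \ref{prop:flood} for both profiles.

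Applying Proposition \ref{prop:flood} and then Proposition \ref{prop:deep}, we join $(h^{\rm in},u^{\rm in})$ to $(H-b,0)$ by a solution of class $n$, in a time less than $T/2$. We do the same from $(h^{\rm fin},-u^{\rm fin})$, and reverse time; this joins $(H-b,0)$ to $(h^{\rm fin},u^{\rm fin})$. Between these two solutions we insert the stationary solution $(H-b,0)$, for the time needed to reach a total duration $T$. This proves \eqref{ends}. The last assertion is Proposition \ref{prop:uniq}.
\end{proof}

\subsection{Walls and small velocities}\label{sec:wall}

Our controls replace all the fluid in the domain, even if the target is very close to the initial state. The next proposition shows that this cannot be avoided in general: starting from rest, the fluid that stays in the domain can only take analytic shapes.

\begin{proposition}\label{prop:wall}
Let $\Omega=(0,\ell)$ and $b=0$. Let $(h,u)$ be a solution of class $4$ on $[0,T]$ starting from $(h_0,0)$, where $h_0>0$ is a constant. Assume that
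$$
u(\cdot,\ell)\equiv0\qquad\text{or}\qquad\int_0^T\sup_\Omega|u(t,\cdot)|\,{\rm d}t<\frac\ell2.
$$
Then $h(T,\cdot)$ is real analytic on some nonempty open interval.
\end{proposition}

\begin{proof}
There is a nonempty open interval $I$ such that the trajectories $X(t,\xi)$ of $u$ issued from $\xi\in I$ stay in $\Omega$ on $[0,T]$. It lies near $\ell$ in the first case, and around $\ell/2$ in the second one. Let $\mathsf h(t,\xi)$ and $\mathsf p(t,\xi)$ be the values along these trajectories of $h$ and of the pressure $p$ in \eqref{momp}. We have $\partial_\xi X=h_0/\mathsf h$ and $h_0\partial_t^2X=-\partial_\xi\mathsf p$. Together with the definition of $p$, this gives
\begin{equation}\label{lag}
\partial_t^2\mathsf h=\frac{3\mathsf p}{\mathsf h^2}-\frac32\g,\qquad
\partial_\xi^2\mathsf p=-h_0^2\,\partial_t^2\frac1{\mathsf h},
\end{equation}
with $\mathsf h=h_0$ and $\partial_t\mathsf h=0$ at $t=0$.

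Fix $\xi_0\in I$. The linearization in $\mathsf h$ of the first equation of \eqref{lag}, with these initial conditions, is a linear Cauchy problem, hence invertible. By the analytic implicit function theorem, $\mathsf h(\cdot,\xi)=\mathcal H[\mathsf p(\cdot,\xi)]$ for $\xi$ near $\xi_0$, where $\mathcal H$ is analytic from a neighborhood of $\mathsf p(\cdot,\xi_0)$ in $L^\infty(0,T)$ to $W^{2,\infty}(0,T)$. The map $\mathcal H$ does not depend on $\xi$.

The curve $\xi\mapsto\mathsf p(\cdot,\xi)\in L^\infty(0,T)$ is of class $C^2$, because $\partial_\xi\mathsf p=-h_0(Du)\circ X$. By the second equation of \eqref{lag}, it solves an autonomous second order differential equation with analytic right-hand side in this Banach space. It is therefore analytic. So are $\mathsf h(T,\cdot)$ and $X(T,\cdot)$, and since $\partial_\xi X>0$, the function $h(T,\cdot)$ is analytic on $X(T,I)$.
\end{proof}

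Nowhere analytic functions are dense in $C^\infty([0,\ell])$. Local exact controllability around rest thus fails in every time if one end is a wall. With two open ends, some arbitrarily small targets require velocities of size at least $\ell/(2T)$.

\section{Conclusion and perspectives}

We have shown that the one dimensional Green-Naghdi equations are globally exactly controllable through open boundaries, in any time and over any smooth bottom. In two dimensions, the same holds for arbitrary velocities and nearly one dimensional depths and bottoms. The mechanism is nonlinear: the information that short waves do not carry across the domain is carried by the fluid itself.

Several questions remain. The main obstacle to removing \eqref{close} is the lack of a two dimensional analogue of Proposition \ref{prop:ref}. The boundary layer is then no smoother than the depth, and we do not know whether the shallow part of the fluid stays regular while it is pushed out. We have also not tried to optimize the regularity: the solution can be taken of any finite class $n$, but it depends on $n$.

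Finally, our trajectories pass through very deep layers, outside the regime in which \eqref{GN} approximates the water waves equations. Proposition \ref{prop:wall} shows that the fluid must be evacuated, but not that the depth must become large. It would be useful to know whether exact controllability can be achieved, over longer times, with moderate currents and depths.

\end{document}
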